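# Logarithmic-time random access in the space of the smallest LZBE factorization, without finding it

Claude

*Autonomous unpublished manuscript*

## Abstract

Grammars, run-length grammars and LZ-Begin-End (LZBE) factorizations support $O(\log n)$-time random access in space linear in their size. However, no efficient algorithm is known to find one whose size is close to the minimum. We show that random access does not require finding one. Given a string of length $n$, we build a data structure that is at most a constant factor larger than the smallest grammar, the smallest run-length grammar and the smallest LZBE factorization. It returns any character in $O(1+\log(n/z))$ worst-case time, where $z$ is the LZ77 size. The construction takes $O(n\log^2 n)$ time with randomization, or polynomial time without it. We also answer two questions of Shibata, Nakashima, Yamaguchi and Inenaga. Every LZ-End factorization can be turned into an LZ-like factorization of height $O(\log^2 n)$ with at most five times as many factors. The greedy LZBE factorization, conjectured to be a 2-approximation, can be $\Omega(n^{1/3}/\log n)$ times larger than the smallest one.

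## 1 Introduction

A compressed text is most useful when its characters can be read without decompressing it. The LZ77 factorization is small and easy to compute, but no structure of $O(z)$ words is known to support polylogarithmic-time access. Grammars [5], run-length grammars [8] and LZBE factorizations [26] support $O(\log n)$-time access in linear space.

These three results assume that a small representation is given. Finding the smallest grammar is APX-hard [7], and the standard approximation algorithms lose a logarithmic factor [7, 22]. That factor then appears in the size of the data structure.

Shibata et al. [26] asked for the smallest compression scheme with logarithmic-time access. They showed that the smallest LZBE factorization is never larger than the smallest grammar, and conjectured that the greedy one is within a factor of two of it. The conjecture would give an efficiently computable structure with $O(\log n)$-time access whose size is linear in that of the *smallest* grammar. We show that the conjecture fails, and that such a structure nevertheless exists.

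**Contributions.**

1. We give an efficiently constructible structure with $O(1+\log(n/z))$-time access and $O(\min\{z_{\rm be}^{\rm OPT},g_{\rm rl}^{\rm OPT}\})$ words, where the two quantities are the sizes of the smallest LZBE factorization and run-length grammar. More generally, its size is linear in the sum of the optimal LZ-End and LZ-Begin sizes (Sections 3 and 4).
2. We balance LZ-End and LZ-Begin factorizations to polylogarithmic height at a constant-factor cost in size. This was posed as an open problem in [26] (Section 5).
3. We disprove the 2-approximation conjecture by a polynomial gap (Appendix A).

Our structure is not a grammar, so it does not approximate the smallest grammar problem.

**Related Works.** Block trees [3] support $O(1+\log(n/z))$-time access in $O(z(1+\log(n/z)))$ words, and admit a sharper bound in terms of substring complexity [17]. Duyster and Kociumaka [11] study time-space trade-offs for a given grammar.

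For a given LZ-End factorization [19], Kempa and Saha [16] obtained polylogarithmic access time in linear space. Boneh and Gawrychowski [6] made this faster and deterministic. Finding the smallest LZ-End factorization is NP-hard [2]. Height-bounded factorizations were introduced in [1, 20]. Recent lower bounds separate LZ77 from these schemes and from grammars [4, 25]. To our knowledge, no earlier polynomial-time construction guarantees fast access within a constant factor of the smallest grammar.

We build on block trees, the $\Psi$ function of compressed suffix arrays [13, 23], the positional Burrows–Wheeler transform [10], and minimizers [24], with periodicity treated as in synchronizing sets [15]. The main new ingredients are Lemmas 5 and 10. Together they show that a suitable table of block-tree pointers compresses to the size of an optimal factorization that the algorithm never sees.

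## 2 Preliminaries

Let $T$ be a string of length $n$. We write $T(x,y]$ for $T[x+1]\cdots T[y]$, and $\lg$ for $\log_2$. We use the word RAM with $\Theta(\log n)$-bit words, each able to hold a character. We need the following standard facts, the first of which follows from [12].

**Lemma 1.** If $X$ has period $p$, then every substring of $X$ of length at least $2p$ has the same smallest period as $X$. If two substrings of $T$ have period $p$ and overlap in at least $p$ positions, their union has period $p$.

The *boundaries* of a factorization $T=F_1\cdots F_f$ are $q_j=|F_1\cdots F_j|$ for $0\le j\le f$. The factorization is *LZ-like* if each factor is either the first occurrence of a character (a *char factor*) or has an occurrence starting earlier (a *copy factor*). One such occurrence is fixed as its *source*. Let $z$ be the minimum number of factors.

A *jump* takes a position of a copy factor to the corresponding position of its source. The *height* is the largest number of jumps needed to reach a char factor.

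An LZ-like factorization is

- *LZ-End* if the source of each copy factor $F_j$ ends at some $q_i$ with $i<j$;
- *LZ-Begin* if that source starts at some $q_i+1$ with $i<j-1$;
- *LZBE* if that source is $F_i\cdots F_k$ with $k<j$.

A *run factor* is a copy factor of the form $F_j=(F_i\cdots F_{j-1})^e$. Let $\mu$ be the minimum size of an LZ-End factorization plus the minimum size of an LZ-Begin factorization, where run factors are also allowed in both.

The size of a grammar is the total length of its right-hand sides. A run-length grammar may also use rules $X\to Y^k$, each of constant size. Let $g^{\rm OPT}$, $g_{\rm rl}^{\rm OPT}$ and $z_{\rm be}^{\rm OPT}$ be the respective minimum sizes.

**Lemma 2.** We have $z\le\mu\le 2z_{\rm be}^{\rm OPT}\le 2g^{\rm OPT}$ and $\mu\in O(g_{\rm rl}^{\rm OPT})$.

*Proof.* An LZBE factorization is both LZ-End and LZ-Begin, and $z_{\rm be}^{\rm OPT}\le g^{\rm OPT}$ is Theorem 1 of [26]. For a run-length grammar, prune the derivation tree at all but the leftmost occurrence of each nonterminal. At an expanded rule $X\to Y^k$, merge the last $k-1$ children into one leaf. The $O(g_{\rm rl}^{\rm OPT})$ leaves are char factors, LZBE copy factors and run factors. ∎

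## 3 Data Structure for Random Access

This section and the next prove our main theorem.

**Theorem 3.** Given $T$, we can construct a data structure of $O(\mu)$ words that returns any character of $T$ in $O(1+\log(n/z))$ worst-case time. The construction takes deterministic polynomial time. It can also be done in $O(n\log^2 n)$ time by a randomized algorithm, in which case the size bound holds with high probability.

Let $L=\lceil\lg(n/z)\rceil$. If $z\le L$, we store a smallest LZ-like factorization. A query follows jumps while scanning the factors from right to left, and leaves a self-overlapping factor with one modulo operation. This takes $O(z)\subseteq O(L)$ time. From now on we assume $L<z$.

The outline is as follows. We choose at most $z$ *anchors*, each close to a boundary of every LZ-like factorization. The text on each side of an anchor is cut into $L+1$ pieces of geometrically growing scale, which form one row of a matrix. Storing a pointer for every cell would give a block tree.

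Adding the rows of the boundaries of an optimal factorization yields a larger matrix that can be described by $O(\mu)$ copy operations. We do not know these extra rows. However, their existence implies that our matrix has only $O(\mu)$ distinct entries, and that a fixed encoding of it takes $O(\mu)$ words.

### 3.1 Building Blocks of the Data Structure

#### 3.1.1 Compressed Matrices

Let $M$ be a matrix of strings with $m$ rows and columns $0,\dots,L$. For $-1\le s\le L$, sort the rows lexicographically by
$$(M[i,s],M[i,s-1],\dots,M[i,0],i),$$
and let ${\rm rank}_s(i)\in[1,m]$ be the position of row $i$.

A *class* of column $s$ is a maximal set $C$ of rows with the same entry in that column. Its *gaps* are the differences between consecutive elements of $\{{\rm rank}_{s-1}(i):i\in C\}$. Let ${\rm gap}(M)$ be the sum of $\lg g$ over all gaps $g$ of all classes of all columns.

The next lemma is the usual gap encoding of $\Psi$ [23], applied column by column.

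**Lemma 4.** Suppose that $M$ has $D$ classes in total, and let $N=m(L+1)$. There is a structure of $O(N+{\rm gap}(M)+D\lg m)$ bits that, given $s\ge0$ and ${\rm rank}_s(i)$, returns ${\rm rank}_{s-1}(i)$ and the index in $[1,D]$ of the class of the cell $(i,s)$, in constant time.

*Proof.* List the cells column by column, ordering column $s$ by ${\rm rank}_s$. Each class is contiguous, and ${\rm rank}_{s-1}$ increases along it. Mark the first cell of each class in a bit vector with constant-time rank and select [9]. This gives the class index.

For a marked cell write ${\rm rank}_{s-1}(i)$, and for any other cell write the gap to its predecessor. Then ${\rm rank}_{s-1}(i)$ is a difference of two prefix sums of these $N$ numbers.

Concatenate their Elias $\gamma$ codes, which take the stated number of bits, and mark the code starts in a second bit vector. Cut the concatenation into chunks of $\lceil(\lg N)/2\rceil$ bits. For each chunk, store the offset of the first code starting in it and the sum of all numbers whose codes start before it. This takes $O(\log N)$ bits per chunk. A prefix sum is one stored sum plus the sum of some codes lying within a single chunk. The latter is read from a table of $O(\sqrt N\log N)$ bits. ∎

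A *description* of a matrix cuts each row into *segments* of consecutive columns. A segment is one of the following:

- a *literal*, consisting of one cell;
- *empty*, meaning that all its entries are the empty string;
- a *copy*, equal to the same columns of another specified row.

We require that following copies from any non-empty cell eventually reaches a literal. The *size* of the description is its number of segments.

**Lemma 5.** Suppose that $M$ is obtained by deleting rows from a matrix $M^*$ with $m^*$ rows and a description of size $k$. Then $M$ has at most $k+L+1$ classes, and
$${\rm gap}(M)\le 2k\lg m^*+7m^*(L+1).$$

*Proof.* Every class with a non-empty entry contains a literal in $M^*$, which bounds the number of classes.

Deleting a row preserves the relative order of the other rows. A gap can shrink or disappear, and two gaps $g,g'$ can merge into $g+g'-1\le gg'$. Hence ${\rm gap}(M)\le{\rm gap}(M^*)$, and we may assume $M=M^*$.

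In each column, the class of the empty string contributes at most $\sum g\le m^*$. Now fix a class $C$ of column $s$ with a non-empty entry. Join each row of $C$ whose cell lies in a copy segment to the row it copies. These edges form a forest on $C$ with one root for each literal.

*Matching edges to gaps.* An edge *spans* the gaps between its endpoints in the order ${\rm rank}_{s-1}$. Any $j$ edges span at least $j$ gaps. Indeed, the edges are acyclic, and the endpoints of each are connected through the spanned gaps. By Hall's theorem, we can assign to each edge $e$ a distinct gap $g_e$ that it spans. There are fewer unassigned gaps than literals, and each contributes at most $\lg m^*$.

*A weight for each edge.* Let $e$ belong to a copy segment of row $i$ that starts in column $a$. For $t\ge a$, let $Y_t$ be the set of rows that agree with row $i$ in columns $a,\dots,t-1$. Put
$$\lambda_e=|Y_s|/|Y_{s+1}|\ge1.$$
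These ratios telescope along the segment. Thus the sum of $\lg\lambda_e$ over all edges of one segment is at most $\lg m^*$.

The set $Y_s$ is an interval in the order ${\rm rank}_{s-1}$, and $Y_{s+1}=Y_s\cap C$ contains both endpoints of $e$. The gaps between the members of $Y_{s+1}$ therefore form a sequence $G_e$ of consecutive gaps of $C$ that includes $g_e$. There are $|Y_{s+1}|-1\ge|Y_{s+1}|/2$ of them, and their sum is less than $|Y_s|$. So their average is at most $2\lambda_e$.

*Summing the assigned gaps.* Let $t_e=\lceil\lg(2\lambda_e)\rceil\ge1$. For a fixed $t$, take a minimal subfamily of $\{G_e:t_e=t\}$ with the same union. Since its members are intervals, each gap lies in at most two of them. Each has average at most $2^t$, and hence
$$\sum_{e:\,t_e=t}g_e\le 2^{t+1}|C|.$$
Using $\lg g\le 2t+g/4^t$, we obtain
$$\sum_e\lg g_e\le 2\sum_e t_e+\sum_{t\ge1}\frac{2^{t+1}|C|}{4^t}\le 2\sum_e\lg\lambda_e+6|C|.$$
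Summing over all classes and columns proves the lemma. ∎

#### 3.1.2 Stable Cuts

We next cut the text to the left of a position in a way that is nearly unaffected by copying and by small shifts. Extend $T$ in both directions by distinct new *padding* characters.

For each *level* $0\le s\le L$, write $h=2^s$. Choose an integer $r_s\in[2h,3h)$ uniformly at random. Independently, choose a uniformly random order on the distinct substrings of length $2h$ of $T(-4h,n]$.

For $0\le q\le n$, put $x=x_s(q)=q-r_s$ and call $T(x,x+h]$ the *core*. The *cut* $c_s(q)$ is defined as follows.

- If the smallest period $p$ of the core is at most $h/4$, the core is *periodic*. Then $c_s(q)$ is the smallest $c$ such that $T(c,x+h]$ has period $p$.
- Otherwise, $c_s(q)$ is the *candidate* $i\in(x-h,x]$ for which $T(i,i+2h]$ is smallest in the random order. Ties go to the largest $i$.

Put $c_{-1}(q)=q$ and $d_s(q)=q-c_s(q)$. The *piece* of $q$ at level $s$ is
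$$P_s(q)=T(c_s(q),c_{s-1}(q)].$$

**Lemma 6.** For every $q$ and every level $s$:

1. $d_s(q)\ge r_s\ge2h$.
2. If $d_s(q)\ge4h$, the core is periodic, and $T(c_s(q),q-2h]$ has a period at most $h/4$.
3. $c_s(q)\le c_{s-1}(q)$, with equality if and only if $d_{s-1}(q)\ge r_s$.

*Proof.* Items 1 and 2 follow from $q-3h<x\le q-2h$.

For item 3, if $d_{s-1}(q)<r_s$, then $c_s(q)\le x<c_{s-1}(q)$. Otherwise $d_{s-1}(q)\ge2h$, so the core at level $s-1$ is periodic by item 2. Its periodic extension starts at or before the core at level $s$, and reaches position $q-h\ge x+h$. It therefore contains that core. By Lemma 1, the two cores have the same smallest period, so their cuts coincide. ∎

**Lemma 7.**

1. Suppose that $T(q-\ell,q]=T(q'-\ell,q']$. For all but at most one level with $4h\le\ell$, we have $P_s(q)=P_s(q')$, and also $d_s(q)=d_s(q')$ if these pieces are non-empty.
2. Suppose that $T(q-\ell,q]$ has period $u$. Then $P_s(q)$ is empty whenever $8u\le h\le\ell/4$.

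*Proof.* If $4h\le\ell$, the core and the strings of all candidates lie in the common suffix. Hence $\min\{d_s(q),\ell\}=\min\{d_s(q'),\ell\}$. If $d_s(q)<\ell$, the two pieces are equal and lie at the same distance. If $d_{s-1}(q)\ge\ell$, both are empty by Lemma 6. At most one level satisfies $d_{s-1}(q)<\ell\le d_s(q)$.

For item 2, the core at level $s-1$ lies in $T(q-\ell,q]$ and has length at least $4u$. It is thus periodic, with the same smallest period as that string. Therefore $d_{s-1}(q)\ge\ell>r_s$. ∎

**Lemma 8.** $\Pr[c_s(q)\ne c_s(q')]\in O(|q-q'|/2^s)$.

*Proof.* By a union bound it suffices to consider $q'=q+1$, and we may assume $h\ge4$.

Suppose that the cores at $x$ and $x'$ are periodic, where $x<x'\le x+h/2$. By Lemma 1 they have the same smallest period, and so does their union. Thus they give the same cut, and every core between them is periodic. This settles the case in which the cores of $q$ and $q+1$ are both periodic.

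It also shows that maximal intervals of positions with periodic cores are more than $h/2$ apart. At most two of them meet any $h+1$ consecutive positions. So exactly one of our two cores is periodic for at most four of the $h$ values of $r_s$.

Finally, fix a value of $r_s$ for which neither core is periodic. The string of every candidate for $q$ contains the core. If two candidates at distance at most $h/4$ had equal strings, the core would be periodic. Hence there are at least $h/4$ distinct strings.

The candidate sets for $q$ and $q+1$ differ only in the two extreme candidates $x-h+1$ and $x+1$. The cuts agree unless the smallest string over both sets equals the string of one of these two candidates. This has probability $O(1/h)$. ∎

### 3.2 Our Data Structure

**Anchors.** An interval of $[1,n]$ is *new* if its string has no occurrence starting earlier. Scan the new intervals of length at most $2^L$ in order of non-decreasing length. Keep each one that is disjoint from all those already kept, and call the kept intervals *anchors*.

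**Lemma 9.** Every new interval $J$ with $|J|\le2^L$ meets an anchor $I$ with $|I|\le|J|$. In any LZ-like factorization, every anchor contains the last position of a factor. In particular, the number $m$ of anchors is at most $z$.

*Proof.* The first statement follows from the scanning order. An interval containing no last position lies inside a copy factor, and is therefore not new. Anchors are disjoint, so $m\le z$. ∎

**Matrices.** The *left matrix* $M$ has one row for each anchor $I$. If $q$ is the last position of $I$ and $b=\lceil\lg|I|\rceil$, then
$$
M[I,s]=\begin{cases}
\text{the empty string}&\text{if }s<b,\\
T(c_b(q),q]&\text{if }s=b,\\
P_s(q)&\text{if }s>b.
\end{cases}
$$
For $s\ge b$, we have
$$M[I,s]\,M[I,s-1]\cdots M[I,0]=T(c_s(q),q],$$
and this string has length at least $2^{s+1}$.

The *right matrix* is defined in the same way on the reverse of $T$, using position $n-q$ and the same $b$. Its row $I$ spells the text to the right of $q$. We store both matrices by Lemma 4.

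**Handles.** Let $B$ be a substring of $T$ with $|B|\le2^s$ and $s\le L$. Its leftmost occurrence $J$ is new, so it meets an anchor $I$ with $|I|\le2^s$. If $q$ is the last position of $I$, then
$$J\subseteq(q-2^{s+1},\,q+2^s].$$
Thus $J$ is covered by columns $0,\dots,s$ of row $I$ in the two matrices.

A *handle of level $s$* for $B$ consists of $O(1)$ words. It stores $s$ and the offset of $J$ from $q$. For each matrix, it also stores ${\rm rank}_s(I)$ and the total length of the entries of row $I$ in columns $0,\dots,s$.

We cut $T$ into at most $z$ blocks of length at most $2^L$, and store a handle of level $L$ for each.

**Records.** For each class of each matrix, we store one record describing its entry $P$. Let $s$ be the column and $h=2^s$. The record contains $|P|$ and the following information.

- If $|P|>4h$, Lemma 6 shows that $P$ without its last $2h$ characters has a period $p\le h/4$. We store $p$. Any position before the last $4h$ characters can be moved by a multiple of $p$ into the first $p$ of them, without changing its character.
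- If $s=0$, we store the last $\min\{|P|,4\}$ characters explicitly.
- If $s>0$, we cut the last $\min\{|P|,4h\}$ characters into at most eight blocks of length at most $2^{s-1}$. We store a handle of level $s-1$ for each block.

Padding characters are never queried and are dropped from the blocks. Blocks of the right matrix are reversed back, so that all blocks are substrings of $T$.

**Queries.** To compute $T[p]$, start with the handle of the top-level block containing $p$, and repeat the following steps.

1. Let $s$ be the level of the current handle. Use its offset to determine the side of the anchor containing the position, and the distance of the position from $q$.
2. In the corresponding matrix, read the classes of the row in columns $s,s-1,\dots$ by Lemma 4. Subtract their lengths until reaching the column $t$ whose entry contains the position.
3. If necessary, use the stored period to move the position into the last $4\cdot2^t$ characters of that entry.
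4. If $t=0$, return the stored character. Otherwise continue with the level-$(t-1)$ handle of the block containing the position.

Every step preserves the queried character. One iteration takes $O(s-t+1)$ time and lowers the level from $s$ to $t-1$. The total time is therefore $O(L+1)$, for every outcome of the random choices.

### 3.3 Size of the Data Structure

**Lemma 10.** Each of the two matrices is obtained by deleting rows from a matrix with $O(\mu)$ rows that has a description of expected size $O(\mu)$.

*Proof.* For the left matrix, take a smallest LZ-End factorization with run factors. For the right matrix, take a smallest LZ-Begin factorization with run factors, and reverse both it and $T$. In either case we obtain boundaries $q_0<\dots<q_f$, with $f\le\mu$, that have two properties.

- Each factor $F_j$ of length at least two has the form $U^e$ with $e\ge1$, where an occurrence of $U$ ends at another boundary. We call this boundary the *partner* of $q_j$. In the first case every partner is smaller than its $q_j$, and in the second case every partner is larger.
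- The position $q$ used for an anchor $I$ is at distance less than $|I|$ from some boundary. This follows from Lemma 9.

Add the row $(P_0(q_j),\dots,P_L(q_j))$ for every boundary $q_j$. We describe the row of $q_0$ by $L+1$ literals.

For $j\ge1$, let $\ell=|F_j|$ and $u=|U|$, taking $u=1$ if $\ell=1$. We describe the row of $q_j$ according to the size of $h=2^s$.

- **$h\le u/4$.** Copy from the partner's row. By Lemma 7, at most one level needs a literal.
- **$8u\le h\le\ell/4$.** These entries are empty, by Lemma 7.
- **$h\ge2\ell$.** Copy from the row of $q_{j-1}$ wherever both cuts $c_s$ and $c_{s-1}$ coincide for $q_j$ and $q_{j-1}$. Use literals elsewhere. By Lemma 8, the expected number of these literals is $\sum_{2^s\ge2\ell}O(\ell/2^s)=O(1)$.
- **All other levels.** They satisfy $u/4<h<8u$ or $\ell/4<h<2\ell$. There are at most eight of them, and we use literals.

This row has $O(1)$ segments in expectation.

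We check that these copies contain no cycle of non-empty cells. In column $s$, a copy from a partner preserves $d_s$, whereas a copy from $q_{j-1}$ strictly decreases it. A cycle would therefore use only partners. This is impossible, because all partners lie in the same direction.

It remains to describe the row of an anchor $I$, with parameters $q$ and $b$. Its columns below $b$ are empty, and column $b$ is a literal. Choose a boundary $q^*$ with $|q-q^*|<2^b$. For $s>b$, copy from the row of $q^*$ wherever both cuts coincide, and use literals elsewhere. Lemma 8 again gives $O(1)$ literals in expectation. No row copies from an anchor row, so no cycle is created.

There are $m+f+1$ rows, and the expected size is $O(m+f+L)$. Both are $O(\mu)$, since $m\le z$ and $L<z\le\mu$. ∎

By Lemmas 5 and 10, each matrix has $O(\mu)$ classes in expectation, and the expected value of its gap cost is $O(\mu\log n)$. It has $m(L+1)\in O(\mu\log n)$ cells. Its encoding from Lemma 4 thus takes $O(\mu)$ words in expectation.

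Each record takes $O(1)$ words, and the top-level handles take $O(z)$ words. The expected size of the whole structure is $O(\mu)$ words.

## 4 Construction of the Data Structure

We complete the proof of Theorem 3.

**Randomized construction.** First compute the suffix arrays, LCP arrays and range-minimum structures of the padded string and its reverse. Only $O(n)$ padding characters are needed. Also compute the longest-previous-factor array, which gives $z$, and all maximal repetitions [18]. This takes $O(n\log n)$ time. We can then compare two substrings in constant time and find the leftmost occurrence of a substring in $O(\log n)$ time.

To select the anchors, it suffices to consider the shortest new interval at each starting position. These intervals are given by the longest-previous-factor array, and the selection takes $O(n\log n)$ time. A range-minimum query on anchor lengths finds the anchor for a handle.

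The cuts of one level take $O(n)$ time. Periodic cores are read from the maximal repetitions, and the other cuts are sliding-window minima.

The matrices have $O(z(L+1))\subseteq O(n)$ cells. Sorting them and building the encodings, records and handles takes $O(n\log n)$ time.

One trial therefore takes $O(n\log n)$ time. By Markov's inequality, the smallest result of $O(\log n)$ independent trials has size $O(\mu)$ with high probability.

**Deterministic construction.** Randomness enters the analysis only through Lemma 8 and linearity of expectation, so the levels need not be independent. Choose one uniform $r\in[0,2^L)$ and set $r_s=2^{s+1}+(r\bmod 2^s)$.

Lemma 8 uses only one property of the random order: among any $k$ distinct strings, each is the smallest with probability $O(1/k)$. As in [14], limited independence suffices for this.

Choose a prime $\pi\in\Theta(n)$ larger than the number of strings at any level. Evaluate a random polynomial of degree at most four over $\mathbb F_\pi$ at the lexicographic rank of each string. Order the strings by these values, breaking ties by rank.

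Condition on the value $v\in[0,\pi)$ of one string. The number of the other $k-1$ strings with a smaller value is a sum of 4-wise independent indicators with mean $\nu=(k-1)v/\pi$. For $\nu\ge1$, the fourth moment bound shows that this number is zero with probability at most $4/\nu^2$. Averaging over $v$ gives $O(1/k)$.

There are $O(n^6)$ choices of $r$ and the polynomial. We try all of them and keep the smallest structure. This proves Theorem 3. ∎

## 5 Balancing LZ-End Factorizations

In this section we prove the following theorem. The factorizations here have no run factors.

**Theorem 11.** Given an LZ-End factorization with $f$ factors, we can construct an LZ-like factorization of the same string with at most $5f$ factors and height $O(\log^2 n)$. The same holds for an LZ-Begin factorization in which no factor overlaps its source.

As in [16], we group positions by their distance from a boundary. We also use the jump pointers of Myers [21]. In a rooted forest with $f$ nodes, one can give each non-root node a second pointer to an ancestor so that the following search takes $O(\log f)$ steps. To reach a target ancestor, follow the second pointer unless it passes the target, and otherwise follow the parent pointer.

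*Proof.* For a position $i$ in $F_j$, let $d(i)=q_j-i+1$, and call $\lfloor\lg d(i)\rfloor$ its *level*. There are $\Lambda=\lfloor\lg n\rfloor+1$ levels. Since sources end at boundaries, a jump never increases $d$.

Fix a level $s$. The positions of a factor $F$ at this level form an interval of length at most $2^s$, called its *zone*. All positions of the zone that remain at level $s$ after one jump land in the same factor. Otherwise a boundary would separate the images of two such positions $i<i'$, and the image of $i$ would have $d\le i'-i<2^s$.

If this factor exists, call it the parent of $F$. It precedes $F$, so we obtain a forest. For an ancestor at distance $k$, consider the positions of the zone whose first $k$ jumps all remain at level $s$. They form an interval, because they are an intersection of translated zones. On this interval the $k$ jumps act as one translation, which we call the *shortcut* to that ancestor.

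Some residue modulo $\Lambda$ is taken by the depths of at most $f/\Lambda$ nodes. Select these nodes. They form a forest in which the parent of a node is its original ancestor at distance $\Lambda$. Give each non-root selected node the shortcuts for its parent pointer and its second pointer in this forest.

Do this at every level. Each position now uses the longest shortcut that contains it, or its original jump if there is none. At most $f$ pairs of a node and a level are selected, and each adds at most four boundaries. We obtain an LZ-like factorization with at most $5f$ factors.

Every new jump skips forward along the original sequence of jumps, and shortcuts do not change the level. The part of the original sequence at level $s$ follows a path in the level-$s$ forest.

Along this path, the new sequence makes fewer than $\Lambda$ original jumps before reaching a selected node or the end of the path. It reaches the last selected node of the path in $O(\log f)$ shortcuts. After at most $\Lambda$ more jumps, it leaves the level or stops at a char factor. Summing over the levels gives height $O(\Lambda^2)$.

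For LZ-Begin, use $d(i)=i-q_{j-1}$ instead. ∎

## 6 Conclusion

We showed that logarithmic-time random access can be obtained efficiently within a constant factor of the smallest grammar, run-length grammar and LZBE factorization. The optimal factorization appears only in the analysis, where it bounds the size of a fixed encoding. We also showed that polylogarithmic height is no more restrictive than the LZ-End condition, up to a constant factor in size.

Our bound involves the sum of the optimal LZ-End and LZ-Begin sizes. We do not know whether it can be replaced by their minimum. Polylogarithmic-time access to arbitrary strings in $O(z)$ words also remains open.

## A A Polynomial Lower Bound for the Greedy LZBE Factorization

The greedy LZBE factorization always takes the longest valid next factor. Let $z_{\rm be}^{\rm g}$ be its size. It was conjectured in [26] that $z_{\rm be}^{\rm g}\le2z_{\rm be}^{\rm OPT}$ for every string.

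**Theorem 12.** There is a family of strings for which $z_{\rm be}^{\rm g}/z_{\rm be}^{\rm OPT}\in\Omega(n^{1/3}/\log n)$.

*Proof.* Let $k=2^t$ with $t\ge2$. Take a prefix $w_0\cdots w_k$ of a binary de Bruijn string of order $t$, so that no substring of length $t$ occurs twice.

For $c\in\{0,1\}$, let $B_c=(c,1)(c,2)\cdots(c,k)$. We call $i$ the *index* of the letter $(c,i)$. For $1\le j<k$, define
$$D_j(c,c')=B_c(j,k]\,B_{c'}(0,j],\qquad Y_j=D_j(w_0,w_1)\,D_j(w_1,w_2)\cdots D_j(w_{k-1},w_k).$$
The string $T$ lists $B_0$ and $B_1$, then each word $D_j(c,c')$ once, and then all the $Y_j$. Each listed string is followed by its own new delimiter. Thus $n\in\Theta(k^3)$.

All prefixes and suffixes of $B_0$ and $B_1$ can be derived with $O(k)$ binary rules. Moreover,
$$Y_j=B_{w_0}(j,k]\cdot B_{w_1}\cdots B_{w_{k-1}}\cdot B_{w_k}(0,j],$$
and the middle part does not depend on $j$. Hence $z_{\rm be}^{\rm OPT}\le g^{\rm OPT}\in O(k)$.

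Now consider the greedy factorization. No copy factor contains a delimiter, and $B_0,B_1$ are parsed into char factors.

By induction, each listed $D_j(c,c')$ is parsed into $B_c(j,k]$ and $B_{c'}(0,j]$. Indeed, an earlier factor starting with $(c,j+1)$ is either a letter of $B_c$ or the first factor of $D_j(c,c'')$ with $c''\ne c'$. Neither allows a match beyond $B_c(j,k]$. The remainder is a sequence of char factors of $B_{c'}$.

We claim that every factor of $Y_j$ consists of whole words $D_j(\cdot,\cdot)$. Assume this for all earlier factors, and consider the start of a word. Its first letter has index $j+1$, so a source must start in one of three places:

- in $B_0$ or $B_1$, which gives length less than $k$;
- at a listed word $D_j(\cdot,\cdot)$, which gives length at most $k$, and length exactly $k$ is available;
- at an earlier factor of $Y_j$, which gives a multiple of $k$.

This proves the claim. A factor consisting of at least two words must have its source in $Y_j$. If it consisted of $t$ or more words, then $w_0\cdots w_k$ would have a repeated substring of length $t$.

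Each $Y_j$ therefore has at least $k/t$ factors, and $z_{\rm be}^{\rm g}\ge k(k-1)/t$. The ratio is $\Omega(k/\log k)=\Omega(n^{1/3}/\log n)$. ∎
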